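# A one-page proof of the Barvinok–Stephen theorem on the quadratic assignment problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok and Stephen gave a lower bound on the fraction of permutations at which a quadratic assignment objective exceeds its mean by a prescribed part of the optimal gain. We prove their theorem by constructing two random permutations that no quadratic function can distinguish in expectation. The first is optimal with a prescribed probability, and the second is spread out. The proof is self-contained and uses only elementary counting. It also improves their probability bound by a factor greater than $k(n-k)/(n-2)$.

## 1. The theorem and what is new

Call $f:S_n\to\mathbb R$ *quadratic* if

$$f(\sigma)=\sum_{i,j=1}^n c^{ij}_{\sigma(i)\sigma(j)}$$

for some real array $c$. This includes the usual quadratic assignment objective $\sum_{i,j}a_{ij}b_{\sigma(i)\sigma(j)}$. Throughout, $\xi$ is a uniformly random permutation, $e$ is the identity, and

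$$f_0=f-\mathbb E f(\xi),\qquad M=\max_{\sigma\in S_n} f_0(\sigma).$$

The following is the main result of Barvinok and Stephen [1, Theorem 5.1].

**Theorem 1.** *Let $f$ be quadratic, let $3\le k\le n-5$ be an integer, and let $0<\gamma<1$. Put*

$$\beta=\frac{k-2}{n^2-nk+k-2}.$$

*Then*

$$\Pr\bigl[f_0(\xi)\ge\gamma\beta M\bigr]\ \ge\ \frac{(1-\gamma)\beta}{5\,k!}.$$

### Previous work

I know of no proof other than that of [1], and of no earlier improvement of this bound. That proof has four stages.

1. It averages $f$ over conjugacy classes. It then decomposes the space of matrices into isotypic components to express this average through four irreducible characters of $S_n$ (Section 7).
2. It solves a minimax problem by exhibiting an optimizer and three dual multipliers. This shows that $f_0$ has a large mean on one of three sets of permutations (Lemma 11.4).
3. It estimates the sizes of these sets, quoting an exponential generating function (§6.4.2).
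4. It applies Markov's inequality.

The paper [1] also describes the cone of class averages. That description is not needed for Theorem 1 and is not treated here.

### What is new

Take an optimal permutation with probability $\beta$, and a uniform one otherwise. The expected value of $f_0$ is then $\beta M$. We show that this random permutation can be replaced by a spread-out one without changing the expectation of any quadratic function. The replacement is made by rounding the number of fixed points to $\{0,k\}$ and the number of 2-cycles to $\{0,1\}$.

The construction depends on $f$ only through the location of its maximum, and $f$ is never decomposed. A $3\times3$ table replaces the representation theory. The minimax problem disappears, and $\beta$ comes from one linear equation. A short recurrence replaces the generating function.

Section 2 is the entire proof. The two later sections are by-products: Section 3 gives the stronger bound, and Section 4 derives the other three theorems of [1].

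### Credit

The use of conjugation symmetry, of permutations with $0$ or $k$ fixed points and at most one 2-cycle, and of Markov's inequality comes from [1]. In hindsight, their three multipliers are proportional to the weights of a mixture similar to ours.

The two lemmas below are known facts, proved here for completeness. Pair probabilities on conjugacy classes, as in Lemma 1, are computed in [2, §4.1], building on Fulman [3]. See [4] for longer tuples. The estimate in Lemma 2 is the one used in [1].

## 2. Proof of Theorem 1

Let $p(\sigma)$ and $t(\sigma)$ be the numbers of fixed points and of 2-cycles of $\sigma$. Call a random permutation $\pi$ *invariant* if its law is unchanged by relabelling the points, that is, by conjugation. Its *profile* is

$$\bigl(\mathbb E\,p(\pi),\ \mathbb E\,p(\pi)^2,\ \mathbb E\,t(\pi)\bigr).$$

For invariant $\pi$ and $i\ne j$, symmetry and linearity of expectation give

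$$
\begin{aligned}
u&:=\Pr[\pi(i)=i]=\frac{\mathbb E p}{n},
& x&:=\Pr[\pi(i)=i,\ \pi(j)=j]=\frac{\mathbb E[p(p-1)]}{n(n-1)},\\
v&:=\Pr[\pi(i)=j]=\frac{1-u}{n-1},
& y&:=\Pr[\pi(i)=j,\ \pi(j)=i]=\frac{2\,\mathbb E t}{n(n-1)}.
\end{aligned}
$$

For the uniform permutation, $u=1/n$ and $x=y=1/(n(n-1))$. Its profile is therefore $(1,2,\tfrac12)$.

**Lemma 1.** *For $n\ge4$, a quadratic function has the same expectation under any two invariant random permutations with the same profile.*

*Proof.* It suffices to show that the profile determines the law of $(\pi(i),\pi(j))$ for all $i,j$. For $i=j$, this law is given by $u$ and $v$. For $i\ne j$, we know the row sums, the column sums and the upper left $2\times2$ block of the following table of probabilities. The other entries follow by subtraction.

| | $\pi(j)=i$ | $\pi(j)=j$ | $\pi(j)\notin\{i,j\}$ |
|---|:-:|:-:|:-:|
| $\pi(i)=i$ | $0$ | $x$ | $u-x$ |
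| $\pi(i)=j$ | $y$ | $0$ | $v-y$ |
| $\pi(i)\notin\{i,j\}$ | $v-y$ | $u-x$ | $1-2u-2v+x+y$ |

Within each cell, all pairs of distinct values are equally likely, by relabelling the points other than $i$ and $j$. ∎

**Lemma 2.** *For $0\le a\le n-5$ and $b\in\{0,1\}$, at least $n!/(5\,a!\,2^b)$ permutations have $p=a$ and $t=b$.*

*Proof.* Let $q_m$ be the fraction of permutations of $m$ points whose cycles all have length at least $3$. Thus $q_0=1$ and $q_1=q_2=0$. Choosing the short cycles first shows that the number we want is $n!\,q_{n-a-2b}/(a!\,2^b)$. So it suffices to prove $q_m\ge1/5$ for $m\ge3$.

In a uniform permutation of $m$ points, the length of the cycle through a given point is uniform on $\{1,\dots,m\}$, and the remaining points are permuted uniformly. Hence

$$m\,q_m=q_0+q_1+\dots+q_{m-3}.$$

For $m=3,4,5$, the right side is $1\ge m/5$. For $m\ge6$, it is at least $1+(m-5)/5=m/5$ by induction. ∎

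**Proof of Theorem 1.** If $M=0$, then $f_0\equiv0$ and there is nothing to prove. Otherwise let $\tau$ be a maximizer, and replace $f$ by the quadratic function $\sigma\mapsto f_0(\tau\sigma)/M$. We may thus assume

$$\mathbb E f(\xi)=0,\qquad f\le f(e)=1.$$

*Step 1: mix.* Let $\rho$ be the identity with probability $\beta$, and uniform otherwise. Then $\rho$ is invariant, $\mathbb E f(\rho)=\beta$, and $\mathbb E\,t(\rho)\le\frac12$. The definition of $\beta$ says exactly that

$$\mathbb E\,p(\rho)^2-k\,\mathbb E\,p(\rho)=\beta\,n(n-k)+(1-\beta)(2-k)=0. \tag{1}$$

Since $(\mathbb E p)^2\le\mathbb E p^2$, this also gives $\mathbb E\,p(\rho)\le k$.

*Step 2: round.* We can therefore choose independent random variables $K\in\{0,k\}$ and $T\in\{0,1\}$ with

$$\mathbb E K=\mathbb E\,p(\rho),\qquad \mathbb E T=\mathbb E\,t(\rho).$$

Given $K$ and $T$, let $\pi$ be uniform among the permutations with $p=K$ and $t=T$. Then $\pi$ is invariant. Since $K^2=kK$, equation (1) shows that $\pi$ and $\rho$ have the same profile. By Lemma 1,

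$$\mathbb E f(\pi)=\beta.$$

*Step 3: count.* Since $\mathbb E T\le\frac12$, we have $\Pr[T=b]\le2^{-b}$ for $b=0,1$. If $\sigma$ is a possible value of $\pi$ with $a$ fixed points, Lemma 2 therefore gives

$$\Pr[\pi=\sigma]\ \le\ \frac{5\,a!\,\Pr[K=a]}{n!}\ \le\ \frac{5\,k!}{n!}. \tag{2}$$

Let $G=\{\sigma:f(\sigma)\ge\gamma\beta\}$. Since $f\le1$, we have $f\le\gamma\beta+\mathbf 1_G$ everywhere. Taking expectations under $\pi$ and using (2),

$$(1-\gamma)\beta\ \le\ \Pr[\pi\in G]\ \le\ 5\,k!\,\frac{|G|}{n!}. \tag{3}$$

This is the theorem. ∎

## 3. A stronger bound

The second inequality in (2) discards a factor that we can keep.

**Theorem 2.** *Under the hypotheses of Theorem 1,*

$$\Pr\bigl[f_0(\xi)\ge\gamma\beta M\bigr]\ \ge\ \frac{1-\gamma}{5\,k!}\cdot\frac{k(k-2)}{n(n-2)}.$$

*Proof.* Put

$$w=\Pr[K=k]=\frac{1+(n-1)\beta}{k}=\frac{n(n-2)}{k\,(n^2-nk+k-2)}.$$

Since $w\ge1/k$, we have $k!\,w\ge1$. The middle term of (2) is therefore at most $5\,k!\,w/n!$ for both $a=0$ and $a=k$. So (3) holds with $5\,k!\,w$ in place of $5\,k!$. Finally, $\beta/w=k(k-2)/(n(n-2))$. ∎

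The gain over Theorem 1 is the factor

$$\frac1w>\frac{k(n-k)}{n-2}>2.$$

## 4. The special cases

The same table gives the remaining theorems of [1]. Part (a) below is [1, Theorem 3.1], with $5$ in place of $10$. Part (b) is [1, Theorems 2.1 and 2.3]. The two parts cover the asymmetric and the symmetric travelling salesman problem, respectively.

**Theorem 3.** *Let $n\ge4$ and $0<\gamma<1$. Let $f(\sigma)=\sum_{r,s}a_{rs}b_{\sigma(r)\sigma(s)}$, where $A=(a_{rs})$ has a constant diagonal and constant row and column sums. Let $\tau$ maximize $f$, and put*

$$\beta_1=\frac{k^2-3k+1}{n^2-3n+1},\qquad \beta_2=\frac{k^2-3k}{n^2-3n}.$$

*(a) For $3\le k\le n-5$,*

$$\Pr\bigl[f_0(\xi)\ge\gamma\beta_1M\bigr]\ge\frac{(1-\gamma)\beta_1}{5\,k!}.$$

*(b) Suppose that $A$ is also symmetric. Then the mean of $f_0$ over the permutations agreeing with $\tau$ in exactly $k$ places is at least $\beta_2M$, whenever such permutations exist. Moreover, for $3\le k\le n-5$,*

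$$\Pr\bigl[f_0(\xi)\ge\gamma\beta_2M\bigr]\ge\frac{(1-\gamma)\beta_2}{3\,k!}.$$

*Proof.* Normalize $f$ as in Section 2. This changes $B=(b_{rs})$ and adds a constant to $f$, but leaves $A$ unchanged. By the proof of Lemma 1, there is an affine function $L$ on $\mathbb R^3$ whose value at the profile of any invariant $\pi$ is $\mathbb E f(\pi)$. In particular, $L(1,2,\frac12)=0$.

We find a second zero of $L$. Conditional on $\xi(i)=z$, the mean of $b_{\xi(r)\xi(s)}$ depends only on $z$ and on which of $r,s,i$ are equal. By the hypothesis on $A$, the sum of $a_{rs}$ over the pairs $(r,s)$ with a given equality pattern does not depend on $i$. Thus $\mathbb E[f(\xi)\mid\xi(i)=z]$ does not depend on $i$. Averaging over $i$ shows that it equals $\mathbb E f(\xi)=0$.

Now fix a uniformly chosen point and permute the other points uniformly. This random permutation is invariant, has profile $(2,5,\frac12)$, and gives $f$ mean zero. Hence $L(2,5,\frac12)=0$.

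The affine functions on $\mathbb R^3$ vanishing at these two points form a two-dimensional space, with basis $z_2-3z_1+1$ and $1-2z_3$. So there are $\lambda,\mu$ such that every invariant $\pi$ satisfies

$$\mathbb E f(\pi)=\lambda\,\mathbb E[p^2-3p+1]+\mu\,\mathbb E[1-2t]. \tag{4}$$

Taking $\pi=e$ gives $\lambda(n^2-3n+1)+\mu=1$.

(a) Construct $\pi$ as in Step 2, but with $K=k$ always and $\mathbb E T=(1-\beta_1)/2$. By (4),

$$\mathbb E f(\pi)=\lambda(k^2-3k+1)+\mu\beta_1=\beta_1.$$

Step 3 now applies with $\beta_1$ in place of $\beta$.

(b) Since $A$ is symmetric, replacing $B$ by $(B+B^{\mathsf T})/2$ does not change $f$. We may therefore take $B$ symmetric when forming $L$. Transposed cells of the table then have equal coefficients, so $x$ and $y$ enter $L$ only through $x+y$. In other words, $\mathbb E p^2$ and $\mathbb E t$ enter only through $\mathbb E[p^2+2t]$. Thus $\mu=-\lambda$, and (4) becomes

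$$\mathbb E f(\pi)=\frac{\mathbb E[p^2-3p+2t]}{n^2-3n}.$$

If $\pi$ is uniform on $\{p=k\}$, this is at least $\beta_2$, which proves the first claim.

For $3\le k\le n-5$, the derangement formula shows that the set $\{p=k\}$ has

$$\frac{n!}{k!}\sum_{j=0}^{n-k}\frac{(-1)^j}{j!}\ \ge\ \frac{n!}{3\,k!}$$

elements. The argument for (3), with $\beta_2\ge0$ in place of $\beta$ and $3$ in place of $5$, gives the second claim. ∎
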